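# Fastest synchronization of coupled area-preserving maps using small kicks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two standard maps under Pecora–Carroll coupling can merge exactly in one step, because the response map folds the circle. We use this fact to determine how fast momentum kicks of size at most $\epsilon$ can synchronize them, for every nonlinearity $K\ge 4.604$. Consider a chaotic component with Lyapunov exponent $\lambda$ that is connected to the main saddle. Under an integrability condition satisfied by area, for almost every drive state in it, the least time in which every response can be synchronized is $(1+o(1))\ln(1/\epsilon)/\lambda$. Two kicks attain this time. From an arbitrary state the time is at most $2\sqrt2/\epsilon+O(\ln(1/\epsilon))$, and the regular islands at $K=6$ show that the order $1/\epsilon$ cannot be improved. Synchronization can also be delayed to any preassigned step beyond an explicit bound. The results are analytical, and we discuss their limitations.

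## I. Introduction

In an area-preserving map with a mixed phase space, chaotic trajectories linger near the regular islands. Zaslavsky [1] anticipated that such sticky regions could affect synchronization. Mahata, Das and Gupte [2,3] observed this numerically for two standard maps in the drive-response configuration of Pecora and Carroll [4].

Das [5] turned the observation into two control procedures at $K=6$, where the mean uncontrolled synchronization time is about $10^5$ steps. Random kicks of size up to $0.1$ postpone synchronization, but they cannot fix its time and may hasten it by accident. A parameter change of $0.35$ shortens the time in more than 99% of the trials, typically by a factor of about 100. With a larger change of $2$, Ref. [3] reports a mean time of 326 steps, with about 7% of initial conditions synchronizing. These results are numerical and use a tolerance of $10^{-5}$. They give neither a guarantee nor a limit on how fast synchronization can be.

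Several related control methods are known. Lai and Grebogi [6] synchronized chaotic trajectories by small parameter perturbations. Dead-beat schemes [7] give exact synchronization through a specially designed coupling. Shinbrot, Ott, Grebogi and Yorke [8] showed that a single chaotic map can be directed to a target in a time logarithmic in the control size, and Schroer and Ott [9] treated mixed phase spaces. Vaidya and Mezić [10] proved controllability results for twist maps. Burago, Ivanov and Novikov [11] proved reachability in incompressible flows by an isoperimetric argument. We borrow the stretching idea of [8] and the area-growth idea of [11].

These ideas steer the drive, but they do not locate the response. The response map is not invertible, and its dependence on the control can be very irregular. Our new ingredient is a topological lemma, related to the mountain-climbing problem [12], which needs only continuity of this dependence. It yields three results for kicks of size at most $\epsilon$.

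1. **Optimal time in a chaotic component** (Theorem 3, the main result). The least time needed to synchronize every response exactly is asymptotic to $\ln(1/\epsilon)/\lambda$.
2. **A guarantee for every state** (Theorems 1 and 4). The worst-case time at $K=6$ is of order $1/\epsilon$. For $\epsilon=0.05$, at most 65 steps are needed.
3. **A predetermined delay** (Theorem 2). The coupled system can be steered to any state. In particular, it can jump from maximal mismatch to exact synchronization at a chosen step.

Our kicks are computed from the initial states of both maps, whereas the procedures of [5] observe only the drive.

Section II sets up the coupling scheme, and Sec. III locates exact synchronization. Delayed and advanced synchronization are treated in Secs. IV and V. Section VI discusses the limitations.

## II. The kicked Pecora–Carroll coupling scheme

Put $g(Q)=\frac{K}{2\pi}\sin 2\pi Q$ and $f(Q)=Q+g(Q)$. The drive has variables $(P,Q)$. The response has coordinate $R$ and receives its momentum from the drive. We add a kick $u_n$ to the drive momentum before step $n$:

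$$
\begin{aligned}
P_{n+1}&=P_n+u_n+g(Q_n),\\
Q_{n+1}&=f(Q_n)+P_n+u_n,\\
R_{n+1}&=f(R_n)+P_n+u_n \pmod 1 .
\end{aligned}\tag{1}
$$

Kicks are *admissible* if $|u_n|\le\epsilon$, where $0<\epsilon\le1/4$. Without kicks, Eq. (1) is the system of [5].

The mismatch $\Delta_n=R_n-Q_n$ obeys

$$
\Delta_{n+1}=f(Q_n+\Delta_n)-f(Q_n)
=\Delta_n+\frac K\pi\sin(\pi\Delta_n)\cos(2\pi Q_n+\pi\Delta_n).\tag{2}
$$

We use real lifts when convenient, and write $\|\Delta\|$ for the distance from $\Delta$ to the nearest integer. Once $\|\Delta_n\|=0$, it stays zero. The *synchronization time* $\tau$ is the first such $n$.

We describe the drive by $x_n=(Q_{n-1},Q_n)$, with $Q_{-1}=Q_0-P_0$, and measure distances in the maximum norm. Then

$$
Q_{n+1}=2Q_n-Q_{n-1}+g(Q_n)+u_n .\tag{3}
$$

The free drive is the area-preserving torus map $F(a,b)=(b,\,2b-a+g(b))$. It has a saddle at $O=(0,0)$. Two successive kicks act as

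$$
x\longmapsto F\big(F(x)+v\big),\qquad v=(-u_1,u_0),\tag{4}
$$

where $v$ is an arbitrary point of $[-\epsilon,\epsilon]^2$.

The *guaranteed synchronization time* $T_\epsilon(x)$ is the least $N$ with the following property: for the drive state $x_0=x$ and every $R_0$, some admissible kicks give $\tau\le N$.

For $K>1$, define $q\in(1/4,1/2)$ by $\cos2\pi q=-1/K$. The function $f$ increases on $[-q,q]$ and decreases on $[q,1-q]$. We call $Q=\pm q$ the *fold lines*. Throughout we assume

$$
f(q)-f(1-q)=2f(q)-1\ge1 .\tag{5}
$$

This means $K\ge K_*=\sqrt{1+\theta^2}=4.6033\ldots$, where $\theta=4.4934\ldots$ is the first positive root of $\tan\theta=\theta$. The value $K=6$ is included.

## III. Locating synchronization using the fold of the response map

The first lemma says that a response cannot avoid a drive that crosses the increasing branch of $f$ without turning back.

**Lemma 1.** *For every continuous function $r:[-q,q]\to\mathbb R$, there is a $Q$ for which $f(r(Q))-f(Q)$ is an integer.*

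*Proof.* Suppose that $D(Q)=f(r(Q))-f(Q)$ is never an integer. Then neither is $r(Q)-Q$. After subtracting an integer from $r$, we may assume $Q<r(Q)<Q+1$.

The function $g$ has its maximum at $1/4$ and its minimum at $-1/4$. Hence $D(1/4)<1$ and $D(-1/4)>0$. By continuity, $0<D<1$ everywhere.

At the left end, $r(-q)<1-q$ and $f(r(-q))<f(-q)+1=f(1-q)$. Since $f\ge f(1-q)$ on $[q,1-q]$, we get $r(-q)<q$.

At the right end, $r(q)>q$ and $f(r(q))>f(q)$. Since $f\le f(q)$ on $[q,1-q]$, we get $r(q)>1-q$.

There are therefore points $Q'<Q''$ with $r(Q')=q$ and $r(Q'')=1-q$. As $f$ increases on $[-q,q]$, Eq. (5) gives

$$
D(Q')-D(Q'')=[f(q)-f(1-q)]+[f(Q'')-f(Q')]>1 .
$$

This contradicts $0<D<1$. ∎

Call a Lipschitz graph $a=\phi(b)$, $|b|\le q$, in the phase space of the drive a *sweep*. Suppose that a family of controls depends continuously on $b\in[-q,q]$ and places the drive at $(\phi(b),b)$ at time $n$. For any $R_0$, the response $R_n$ is then continuous in $b$. By Lemma 1 and Eq. (2), **one of these controls gives $\tau\le n+1$.** It remains to produce sweeps quickly.

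**Lemma 2.**

*(i) Start the drive at $O$ and apply a single kick $u\in[-\epsilon,\epsilon]$. The resulting states at time $m=2+\lceil\log_3(1/4\epsilon)\rceil$ contain a sweep, along which $u$ varies continuously.*

*(ii) The unstable manifold $W^u(O)$ contains an odd graph $a=\phi(b)$, $|b|\le1.14$, with $0<\phi'<1$. For $b\ge0$ it satisfies $\phi(b)\le\min(b/3,1/4)$.*

*Proof.* Consider a one-parameter family of free orbits in which $P_k$ and $Q_k$ are nonnegative and have positive parameter derivatives. On $[0,1/4]$ we have $g'\ge0$ and $g(Q)\ge2Q$. So, while $Q_k\le1/4$, these properties pass from $k$ to $k+1$, and $Q_{k+1}\ge3Q_k$.

For (i), take $P_1=Q_1=u\ge0$. Increase $u$ until $\max_{k<m}Q_k$ first equals $1/4$. At that point $Q_{m-1}=1/4\ge3^{m-2}u$, so $u\le\epsilon$. Meanwhile $Q_m$ has increased, with positive derivative, from $0$ to at least $3/4>q$. Odd symmetry supplies the negative half.

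For (ii), apply the same induction to the local unstable manifold, whose tangent has positive $P$ and $Q$ components. It gives a graph for $0\le a\le1/4$, with $a\le b/3$ and $0<da/db<1$. At $a=1/4$, Eq. (3) gives $b\ge\frac12-\frac1{12}+\frac K{2\pi}>1.14$. ∎

The next lemma moves the drive anywhere, including into and out of islands. It is a discrete, quantitative version of the argument in [11].

**Lemma 3.** *Admissible kicks take any drive state to any other in exactly $N$ steps, for every*

$$
N\ge S_\epsilon=4\lfloor1/(\sqrt2\,\epsilon)\rfloor+4 .
$$

*Proof.* For a nonempty compact set $A$ on the torus, put $A^+=A+[-\epsilon,\epsilon]^2$, and let $|A|$ denote area. We claim that

$$
|A^+|\le\tfrac12\quad\Longrightarrow\quad\sqrt{|A^+|}\ge\sqrt{|A|}+\epsilon .\tag{6}
$$

The set $A^+$ is obtained by thickening $A$ vertically and horizontally, in either order. Thickening a nonempty closed subset of a circle either adds length at least $2\epsilon$ or fills the circle.

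Suppose first that $A^+$ contains no complete vertical or horizontal circle. Let $\ell_1,\ell_2$ be the lengths of the projections of $A$ on the two axes, so that $\ell_1\ell_2\ge|A|$. Vertical thickening adds area at least $2\epsilon\ell_1$. Horizontal thickening then adds at least $2\epsilon\max(\ell_2,2\epsilon)\ge\epsilon\ell_2+2\epsilon^2$. The total is at least $2\epsilon\sqrt{|A|}+\epsilon^2$, which proves (6) in this case.

Otherwise, suppose that $A^+$ contains, say, a horizontal circle. Let $\alpha$ and $\beta$ be the measures of the families of vertical and horizontal circles contained in $A^+$. The horizontal thickening of $A$ meets every vertical circle, so $|A^+|-|A|\ge2\epsilon(1-\alpha)$. If $\alpha>0$, exchanging the axes also gives $|A^+|-|A|\ge2\epsilon(1-\beta)$. Now

$$
(1-\alpha)(1-\beta)\ge1-|A^+|\ge\tfrac12 ,
$$

so the gain in area is at least $\sqrt2\,\epsilon$ in either event. Dividing by $\sqrt{|A^+|}+\sqrt{|A|}\le\sqrt2$ proves (6).

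By Eq. (4), the set reachable from $A$ in two steps is $F((FA)^+)$. Since $F$ preserves area, (6) shows that the set reachable from a point in $S_\epsilon/2$ steps has area greater than $1/2$. The same argument, with $F^{-1}$, applies to the set from which the target can be reached in $S_\epsilon/2$ steps. The two sets must intersect. For larger $N$, begin with $N-S_\epsilon$ free steps. ∎

Steering to $O$ by Lemma 3, and then applying Lemmas 2(i) and 1, proves the following bound.

**Theorem 1.** *For every $K\ge K_*$ and every drive state $x$,*

$$
T_\epsilon(x)\le L_\epsilon:=S_\epsilon+3+\lceil\log_3(1/4\epsilon)\rceil .
$$

For example, $L_{0.1}=36$ and $L_{0.05}=65$. A kick of $0.05$ is smaller than the largest momentum change, $0.35/2\pi\approx0.056$, caused by the parameter perturbation in [5]. The typical time reported there is of order $10^3$.

## IV. Delayed synchronization times

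The kicks cannot influence $\Delta_1$. If $\|\Delta_1\|=0$, no delay is possible. In every other case the coupled system is completely controllable.

**Theorem 2.** *Suppose $\|\Delta_1\|>0$. Put $M=L_{\epsilon/2}+S_{\epsilon/2}$, $\omega=\epsilon/(2K+8)$, and*

$$
N_0=M\Big(2+\log_3\frac1{10\omega^2}\Big)+\log_3\frac1{\|\Delta_1\|}.
$$

*For every integer $N\ge N_0$, admissible kicks can place the system in any chosen state $(P,Q,R)$ at time $N$.*

*Proof.* By Theorem 1 and Lemma 3, kicks of size at most $\epsilon/2$ can synchronize the pair by time $L_{\epsilon/2}$ and put the drive at $O$ at time $M$. Leave the drive there, so that $Q_n=0$ for $n\ge M-1$.

Now replace $Q_n$ by $Q_n+w_n$ for $1\le n\le M-2$, with $|w_n|\le\omega$. By Eq. (3), each kick changes by at most $(K+4)\omega=\epsilon/2$. All these paths are therefore admissible, and they all end at $O$. The value of $\Delta_{M-1}$ is continuous in $w$, so its range $J$ is an interval. Taking $w=0$ shows that $J$ contains an integer.

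We next find a point of $J$ away from the integers. As $w_n$ varies, the cosine in Eq. (2) covers an interval of length at least $1-\cos2\pi\omega\ge8\omega^2$. Also $|\sin\pi\Delta_n|\ge2\|\Delta_n\|$. Thus $\Delta_{n+1}$ covers an interval of length at least

$$
\frac{16K}\pi\,\omega^2\|\Delta_n\|\ge20\,\omega^2\|\Delta_n\| .
$$

Some $w_n$ consequently gives $\|\Delta_{n+1}\|\ge10\omega^2\|\Delta_n\|$. Choosing the $w_n$ in turn, we obtain

$$
\|\Delta_{M-1}\|\ge\rho:=(10\omega^2)^{M-2}\|\Delta_1\| .
$$

Hence, modulo 1, $J$ contains $[0,\rho]$ or $[-\rho,0]$.

While $Q_n=0$, the mismatch evolves by the odd function $f$. We have $f([0,s])\supset[0,3s]$ for $s\le1/4$, and $f([0,q])\supset[0,1]$ by Eq. (5). So by time $M+1+\log_3(1/\rho)$, every response position is reachable with the drive at $O$.

At least $M-1\ge S_\epsilon$ steps remain before time $N$. Use them to take the drive to its target by Lemma 3. Along this fixed drive path, each step of the response is a circle map of degree one and is therefore onto. Every response position is thus still reachable at time $N$. ∎

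To prescribe a synchronization time $N\ge N_0+1$, steer at time $N-1$ to a state with

$$
\Delta=\tfrac12,\qquad\sin2\pi Q=\frac\pi{2K}.
$$

Equation (2) then gives $\|\Delta_N\|=0$. The mismatch falls from its largest possible value to zero at step $N$. Hence $\tau=N$, both in the exact sense and for the tolerance criterion of [5].

The threshold is $N_0=O(\epsilon^{-1}\ln\epsilon^{-1})$ for a fixed initial state. For $K=6$, $\epsilon=0.1$ and $\|\Delta_1\|\ge10^{-5}$, the formula permits every $N\ge1210$.

Long delays need no additional kicks. The antiphase state $(P,Q,R)=(0,0,1/2)$ is a fixed point of the free system. One can steer there, wait, and then apply Theorem 2 again. This uses at most $2\lceil N_0\rceil$ nonzero kicks, however large $N$ is.

## V. Advanced synchronization times

### A. Chaotic drives

Let $\mu$ be an $F$-invariant probability measure, and let $\lambda(x)\ge0$ be the largest Lyapunov exponent of the drive. We use two standard consequences of the Oseledets and Pesin theorems [13]. They hold for $\mu$-almost every $x$ and every $\eta>0$.

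- **(F1)** There is a constant $B$ such that $\|DF^j(F^kx)\|\le Be^{\lambda j+\eta(j+k)}$ for all $j,k\ge0$.
- **(F2)** If $\lambda>0$, the unstable manifold $W^u(x)$ is a smooth immersed curve. For each compact arc $\gamma\subset W^u(x)$ there is a constant $C$ such that

$$
\operatorname{dist}(F^{-k}y,F^{-k}x)\le Ce^{-(\lambda-\eta)k}\qquad(y\in\gamma,\ k\ge0).\tag{7}
$$

Call an ergodic measure with $\lambda>0$ *sweeping* if $W^u(x)$ contains a sweep for a set of $x$ of positive measure.

It suffices that the component be connected to the saddle, in the sense that $W^u(x)$ crosses $W^s(O)$ transversally for a set of $x$ of positive measure. Indeed, by the inclination lemma [14], the forward images of such a curve contain arcs that approach the graph of Lemma 2(ii) in the $C^1$ sense.

**Theorem 3.** *Let $K\ge K_*$, and suppose that $\ln|f'(Q)|$ is $\mu$-integrable.*

*(a) For $\mu$-almost every $x$, with $1/0=\infty$,*

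$$
\liminf_{\epsilon\to0}\frac{T_\epsilon(x)}{\ln(1/\epsilon)}\ge\frac1{\lambda(x)} .
$$

*(b) If $\mu$ is ergodic and sweeping, then for $\mu$-almost every $x$,*

$$
\lim_{\epsilon\to0}\frac{T_\epsilon(x)}{\ln(1/\epsilon)}=\frac1\lambda .\tag{8}
$$

*This asymptotic time is attained with only $u_0$ and $u_1$ nonzero.*

The integrability condition holds for area, and for its normalized restriction to any invariant set of positive area. Part (a) thus applies to almost every drive state on the torus. The intended example in (b) is area on the chaotic sea.

Examples for (b) exist for every $K\ge K_*$. Equation (3) without kicks is symmetric under time reversal, so $W^s(O)$ contains the curve $b=1+\phi(a)$, with $\phi$ as in Lemma 2(ii). This curve meets $a=\phi(b)$, because $b-1-\phi(\phi(b))$ changes sign on $[0,1.14]$. The crossing is transversal since $0<\phi'<1$. Its orbit stays in $0\le Q\le1/4$ modulo 1. The associated Smale horseshoes [14] therefore avoid the fold lines, and every ergodic measure on them satisfies the hypotheses.

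The lower bounds rest on the following observation.

**Lemma 4.** *Suppose that every admissible drive path from $x$ stays at distance at least $d>0$ from the fold lines for $0\le n<N$. Then $T_\epsilon(x)>N$.*

*Proof.* Take $0<\Delta_0<d(K+1)^{-N}$. By the mean value theorem, $\Delta_{n+1}=f'(s_n)\Delta_n$ with $|s_n-Q_n|\le|\Delta_n|$. Since $|f'|\le K+1$, induction gives $0<|\Delta_n|<d<1/2$ for all $n\le N$. ∎

*Proof of Theorem 3(a).* Fix $\eta>0$ and put $N=\lfloor\ln(1/\epsilon)/(\lambda+4\eta)\rfloor$. Let $x_n$ be the free orbit and $x_n+\xi_n$ any admissible orbit, with $\xi_0=0$. Since $|g''|\le2\pi K$,

$$
\xi_{n+1}=DF(x_n)\xi_n+r_n,\qquad|r_n|\le\epsilon+\pi K|\xi_n|^2 .
$$

Put $z_n=e^{-\lambda n}|\xi_n|$ and $B_N=BNe^{\eta N}$. Summing the recurrence and using (F1), we find for $n\le N$ that

$$
z_n\le B_N\Big(\epsilon+\pi Ke^{\lambda N}\max_{k<n}z_k^2\Big).
$$

For small $\epsilon$,

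$$
4\pi KB_N^2e^{\lambda N}\epsilon\le4\pi KB^2N^2e^{-2\eta N}\le1 .
$$

Induction therefore gives $z_n\le2B_N\epsilon$, and so

$$
|\xi_n|\le2BNe^{-3\eta N}\qquad(n\le N).\tag{9}
$$

Integrability and Birkhoff's theorem imply $n^{-1}\ln|f'(Q_n)|\to0$ along the free orbit. Thus $|f'(Q_n)|\ge ce^{-\eta N}$ for $n\le N$, where $c>0$ depends only on $x$ and $\eta$.

For small $\epsilon$, Eq. (9) now shows that every admissible path has $|f'|\ge\frac c2e^{-\eta N}$ up to time $N$. Lemma 4 gives $T_\epsilon(x)>N$. Let $\epsilon\to0$, and then let $\eta\to0$ along a sequence. ∎

*Proof of Theorem 3(b).* Only the upper bound remains. Fix $0<\eta<\lambda$. Let $G_C$ be the set of points $x$ for which some sweep $\gamma$, with Lipschitz constant at most $C$, satisfies Eq. (7). This set is closed by the Arzelà–Ascoli theorem. By (F2) and the sweeping hypothesis, $\mu(G_C)>0$ for some integer $C$.

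For almost every $x$, the successive times $n_j$ at which $F^{n_j}x\in G_C$ satisfy $n_j/j\to1/\mu(G_C)$. In particular $n_{j+1}/n_j\to1$. Let $n$ be the first such time after $2+\ln(C/\epsilon)/(\lambda-\eta)$. Then

$$
n=(1+o(1))\,\frac{\ln(1/\epsilon)}{\lambda-\eta}.
$$

Let $\gamma$ be the sweep associated with $F^nx$. By Eq. (7), the whole curve $F^{-(n-1)}\gamma$ lies within distance $\epsilon$ of $Fx$. By Eq. (4), two admissible kicks $u_0,u_1$ can therefore send the drive to any chosen point of $\gamma$ at time $n$. These kicks depend continuously on the chosen point.

For every $R_0$, Lemma 1 supplies one such pair of kicks with $\tau\le n+1$. Hence $T_\epsilon(x)\le n+1$. Letting $\eta\to0$ along a sequence completes the proof. ∎

*Parameter control.* Theorem 3 also holds if kicks are replaced by changes $K\to K+\kappa_n$ in both maps, with $|\kappa_n|\le\epsilon$, provided that $\mu$ gives no mass to $\sin2\pi Q=0$. Such a change acts on the drive as a kick $\kappa_n\sin(2\pi Q_n)/2\pi$. The first two steps therefore realize every $v$ in Eq. (4) up to a fixed multiple of $\epsilon$. The response remains continuous in the control, so Lemma 1 applies. In the lower bound, $f'$ changes by at most $\epsilon\le e^{-4\eta N}$, which is negligible.

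*Finite tolerance.* The lower bound does not rely on demanding exact equality if $\mu$ is ergodic and the transverse exponent $\chi=\int\ln|f'|\,d\mu$ is positive. For comparison, the average of $\ln|f'|$ over the torus is $\ln(K/2)>0$.

To see this, write $p_k=|f'(Q_k)|$ along a free orbit. Since $\chi>0$, the sum

$$
\Sigma=\sum_{j\ge1}\Big(p_{-j}\prod_{i=1}^jp_{-i}\Big)^{-1}
$$

is finite almost everywhere. Choose $\Sigma_0$ so that $\{\Sigma\le\Sigma_0\}$ has positive measure. With $N$ as in the proof of (a), the orbit visits this set at a time $n\le N$ with $n=(1-o(1))N$.

Take $\Delta_0=2\delta/\prod_{k<n}p_k$. Under any admissible control, step $k$ multiplies $|\Delta_k|$ by $p_k(1+\theta_k)$, where $|\theta_k|\le2\pi K(|\xi_k|+|\Delta_k|)/p_k$. For sufficiently small fixed $\delta$, induction and Eq. (9) give

$$
|\Delta_k|\le\frac{4\delta}{\prod_{i=k}^{n-1}p_i},\qquad
\sum_{k<n}|\theta_k|\le o(1)+8\pi K\delta\Sigma_0\le\tfrac12 .
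$$

Thus $\delta\le|\Delta_n|\le4\delta$ under every control. The law (8) therefore also holds for any sufficiently small fixed tolerance.

### B. Drives in the regular islands

The bound of Theorem 1 has the correct order at the parameter studied in [5].

**Theorem 4.** *At $K=6$ there are a neighborhood $U$ of the elliptic period-two orbit and a constant $c>0$ such that $T_\epsilon(x)\ge c/\epsilon$ for all $x\in U$.*

*Proof.* Put $y_n=(-1)^n2\pi(Q_n-\frac12)$. Without kicks, Eq. (3) becomes

$$
y_{n+1}+y_{n-1}=6\sin y_n-2y_n .
$$

The period-two orbit corresponds to the fixed point $y_*\in(1.49,1.50)$ with $4y_*=6\sin y_*$. There $f'=1-6\cos y_*>0.5$, so the orbit avoids the fold lines.

For $\zeta=y-y_*$, we have $\zeta_{n+1}+\zeta_{n-1}=c_1\zeta_n+c_2\zeta_n^2+c_3\zeta_n^3+\cdots$, where

$$
c_1=6\cos y_*-2\in(-1.58,-1.51),\qquad c_2=-2y_*,\qquad c_3=-\cos y_* .
$$

The point is elliptic. It has no resonance of order at most four, since $c_1\notin\{-2,-1,0,2\}$.

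To compute the twist, substitute $\zeta_n=A\cos n\vartheta+A^2(s_0+s_2\cos2n\vartheta)+\cdots$. Second order gives

$$
s_0=\frac{c_2}{2(2-c_1)},\qquad s_2=\frac{c_2}{2(c_1-2)(c_1+1)} .
$$

Third order gives $2\cos\vartheta=c_1+\sigma A^2+\cdots$, with

$$
\sigma=\frac{c_2^2}{2-c_1}+\frac{c_2^2}{2(c_1-2)(c_1+1)}+\frac34c_3 .
$$

The first term exceeds $2$, the second is positive, and the third exceeds $-0.07$. The twist is therefore nonzero.

We now use the KAM theorem in its smooth-foliation form [15]. It applies to an analytic area-preserving map at an elliptic fixed point with nonzero twist and no resonance of order at most four. Every neighborhood of such a point contains a surrounding annulus with $C^1$ coordinates $(I,\varphi)$ in which the circles of constant $I\in\mathcal K$ are invariant. Here $\mathcal K$ is a closed set of positive length $|\mathcal K|$. Choose the neighborhood at positive distance from the fold lines.

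Define $h=|\mathcal K\cap(-\infty,I]|$ on the annulus, and extend it by constants inside and outside. This function is Lipschitz. It is also invariant, because it is constant on each gap between invariant circles. A kicked step thus changes $h$ by at most $C'\epsilon$.

A drive that starts inside the innermost circle needs at least $|\mathcal K|/(C'\epsilon)$ steps to leave the outermost one. Lemma 4 completes the proof. ∎

## VI. Discussion and conclusions

We have determined how quickly small kicks can guarantee exact synchronization of two coupled standard maps. In a sweeping chaotic component the time is asymptotic to $\ln(1/\epsilon)/\lambda$, and it depends only on the Lyapunov exponent of the drive. In the worst case at $K=6$, it is of order $1/\epsilon$. Any sufficiently late synchronization time can also be prescribed, which removes the limitation identified in [5].

The mechanism is the fold of the response map, and it does not use stickiness. The centers of the period-two islands attract nearby responses exponentially. Yet, up to a constant factor, they are the slowest places from which to obtain exact coincidence.

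The results have the following limitations.

- **Information and noise.** The kicks depend on $R_0$. An error in $R_0$ can be amplified by up to $(K+1)^\tau$, which is polynomial in $1/\epsilon$ at the time given by Eq. (8). When the transverse exponent is positive, independent noise will destroy the synchronized state unless control continues [16].
- **Worst-case response.** The time $T_\epsilon$ covers every response. A particular response may be synchronized sooner.
- **Area of the chaotic sea.** We do not prove that a sweeping component has positive area. Positive metric entropy has recently been announced for large $K$ [17]. We do not use that result, and at $K=6$ we know only of numerical evidence.
- **Range of parameters.** For $K\le1$, the map $f$ is injective and exact merging is impossible. Our upper bounds leave $1<K<K_*$ open. At $K=6$, the threshold $N_0$ in Theorem 2 exceeds the lower bound of Theorem 4 by a logarithmic factor.

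A natural next problem is to find the optimal time when the controller cannot observe the response.
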